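# Kneser neighbours and the supersingular locus of quaternionic Siegel space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bültel proved that the irreducible components of the supersingular locus of a PEL moduli space of type $D_4^{\mathbb H}$ are Fermat surfaces of degree $p+1$. We give a short proof of this theorem and of the lattice classification behind it. A supersingular Dieudonné lattice is compared with a *nearest* self-dual superspecial lattice, and a dimension count shows that the two are equal or are Kneser neighbours. The scheme structure then follows from the fact that an alternating form of rank at most one is zero.

## 1. Introduction

### The theorems

Let $p$ be an odd prime. Let $B$ be a definite quaternion algebra over $\mathbb Q$, split at $p$, with standard involution $\iota$ and maximal $\mathbb Z_{(p)}$-order $\mathcal O_B$. Let $\mathbf V$ be a hyperbolic skew-hermitian $B$-module of rank 4, let $G$ be its similitude group, and let $K^p\subset G(\mathbb A_f^p)$ be a compact open subgroup. Consider quadruples $(A,\lambda,i,\bar\eta)$ up to prime-to-$p$ isogeny, where:

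- $A$ is an abelian scheme of dimension 8;
- $\lambda$ is a $\mathbb Z_{(p)}^\times$-class of prime-to-$p$ polarizations, with Rosati involution $*$;
- $i:\mathcal O_B\to \operatorname{End}(A)\otimes\mathbb Z_{(p)}$ is a homomorphism with $i(b^\iota)=i(b)^*$;
- $\bar\eta$ is a level structure, that is, a $K^p$-orbit of $B$-linear similitudes $\mathbf V\otimes\mathbb A_f^p\cong H_1(A,\mathbb A_f^p)$.

As usual, $K^p$ is small enough that quadruples have no nontrivial automorphisms. They then have a quasi-projective fine moduli scheme [Ko, §5]. Let $S$ be its fibre over $\overline{\mathbb F}_p$, and let $S^{ss}\subset S$ be the supersingular locus, a closed subset with its reduced structure. Let $X\subset\mathbb P^3$ be the Fermat surface
$$x_1^{p+1}+x_2^{p+1}+x_3^{p+1}+x_4^{p+1}=0.$$
For a superspecial point $x=(A,\lambda,i,\bar\eta)$, consider the following condition.

> $(*_x)$ If $\gamma\in\operatorname{End}^0_B(A)$ satisfies $\gamma^*\gamma=1$, $\gamma\bar\eta=\bar\eta$ and $p\gamma\in\operatorname{End}(A)\otimes\mathbb Z_{(p)}$, then $\gamma=1$.

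Bültel's hypothesis that $K^p$ is "superneat for $x$" [Bü, §3.3] implies $(*_x)$, because $p\gamma^{-1}=(p\gamma)^*$ is also $p$-integral.

**Theorem A.**

1. *There are finitely many superspecial points $x\in S$. Each gives a finite unramified morphism $c_x:X\to S$, and the images of these morphisms are exactly the irreducible components of $S^{ss}$.*
2. *If $(*_x)$ holds, then $c_x$ is a closed immersion.*
3. *If $K^p$ lies in a principal congruence subgroup of level $n>2p$, with $p\nmid n$, then $(*_x)$ holds for every $x$.*

*In particular, for small $K^p$, every irreducible component of $S^{ss}$ is isomorphic to $X$.*

For the local statement, let $k$ be any algebraically closed field of characteristic $p$, and let $W=W(k)$, with Frobenius $\sigma$. Let $D$ be an isocrystal of dimension 8 and slope $1/2$, with a nondegenerate symmetric form satisfying $(x,Fy)=(Vx,y)^\sigma$. Its *crystalline discriminant* [Og] is the class in $\mathbb Q_p^\times/\mathbb Q_p^{\times2}$ of the Gram determinant of any basis with
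$$Fb_1\wedge\dots\wedge Fb_8=p^4\,b_1\wedge\dots\wedge b_8.\tag{1}$$

Throughout, a *lattice* in $D$ is a $W$-lattice stable under $F$ and $V$. Its dual is written $L^\vee$. It is *superspecial* if $FL=VL$. Two self-dual lattices $M,Q$ are *neighbours* if $M/(M\cap Q)$ has length one. By duality, this is equivalent to $Q/(M\cap Q)$ having length one.

Let $N$ be the smallest superspecial lattice containing a self-dual lattice $M$. The *type* $r_1\le\dots\le r_4$ of $M$ is defined by
$$\#\{i:r_i>j\}=\operatorname{length}\,(F^jN+N^\vee)/(F^{j+1}N+N^\vee)\qquad(j\ge0).$$
These are the exponents in Bültel's decomposition $N=\bigoplus N_i$, $N^\vee=\bigoplus F^{r_i}N_i$ into pieces of rank two.

**Theorem B.** *Suppose that $D$ has crystalline discriminant 1, and let $M\subset D$ be a self-dual lattice.*

1. *$M$ has a superspecial neighbour $Q$, and every such $Q$ contains $FM$.*
2. *The type of $M$ is $(0,0,0,0)$, $(1,1,1,1)$, $(0,2,2,2)$ or $(2,2,2,2)$. In the last two cases $Q$ is unique.*

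### Previous work

Apart from the explicit bound in A(3), both theorems are due to Bültel [Bü], whose proof is the only direct one I know. He classifies symmetric pairings on superspecial modules. He then eliminates types case by case, using results of Li, Li–Oort, Ogus and Moonen, and constructs $Q$ separately for each surviving type. He obtains $c_x$ by gluing explicit displays on four charts, and computes its differential with Norman–Oort deformation matrices.

There are two later general theories. Görtz and He [GH] decompose basic loci of Coxeter type into Deligne–Lusztig sets, using affine Weyl groups. Howard and Pappas [HP] describe the supersingular loci of GSpin Shimura varieties, using Kisin's integral models and Rapoport–Zink spaces of Hodge type. Triality relates our local datum to that of $\mathrm{GSpin}(6,2)$. A proof of Theorem A along those lines would need that machinery together with a comparison of the moduli spaces.

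### What is new

The contribution is the proof, which has two main steps.

- **One extremal argument replaces the case analysis** (Proposition 2). It finds $Q$ without knowing the type of $M$. The list of types becomes a corollary and is not needed for Theorem A.
- **No family is written down.** We map a scheme of subgroups of $A[p]$ to both $\mathbb P^3$ and $S$. A short argument (Lemma 5) shows that both maps are unramified. This replaces the displays, the gluing and the deformation matrices.

We use no result of [Bü], [GH] or [HP]. We also prove that the crystalline discriminant is 1 on $S^{ss}$, which [Bü] quotes. The inputs are textbook facts about abelian varieties, Dieudonné modules and quadratic forms, together with first-order Grothendieck–Messing theory, stated in §4.

The method of neighbours is Kneser's [Kn]. The growth of graded dimensions in Proposition 2 adapts an observation of Li [Li], which [Bü] also uses. The Pfaffian argument in Lemma 4 comes from the usual definition of the discriminant of an orthogonal involution [KMRT, §7].

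## 2. The nearest superspecial lattice

Put $\tau=V^{-1}F=p^{-1}F^2$. Then
$$(Fx,Fy)=p(x,y)^\sigma,\qquad(\tau x,\tau y)=(x,y)^{\sigma^2},$$
and a lattice $L$ is superspecial exactly when $\tau L=L$.

Let $Q$ be a self-dual superspecial lattice. Then $F^2Q=pQ$ and $(F^iQ)^\vee=F^{-i}Q$. Hence the $k$-vector spaces $\Omega_i=F^iQ/F^{i+1}Q$ have the following properties.

- They have dimension 4, and both $F$ and $V$ map $\Omega_i$ bijectively onto $\Omega_{i+1}$.
- The map $\tau$ is a $\sigma^2$-linear bijection of $\Omega_i$. So every $\tau$-stable subspace has a $\tau$-fixed basis, by Lang's theorem.
- The form $p(\ ,\ )$ induces a perfect pairing $\Omega_{-1}\times\Omega_0\to k$.

On $\Omega_{-1}$ define $h(x,y)=p(x,Fy)\bmod p$. This form is nondegenerate, linear in $x$ and $\sigma$-linear in $y$, and $h(y,x)=h(x,\tau^{-1}y)^p$. It is therefore hermitian on the $\mathbb F_{p^2}$-space of $\tau$-fixed vectors, and has a $\tau$-fixed orthonormal basis. In that basis,
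$$h(x,x)=x_1^{p+1}+\dots+x_4^{p+1}.\tag{2}$$

**Lemma 1.** *Every neighbour $M$ of $Q$ satisfies $FQ\subset M\subset F^{-1}Q$. The map $M\mapsto(M+Q)/Q$ is a bijection from the neighbours of $Q$ to the $h$-isotropic lines in $\Omega_{-1}$.*

*Let $Q_\ell$ be the neighbour attached to a line $\ell=L/Q$. Then $Q_\ell$ contains $L^\vee$ and every $x\in L\setminus Q$ with $(x,x)\in W$. It is superspecial if and only if $\tau\ell=\ell$.*

*Proof.* Let $M$ be a neighbour. The operator $F$ is nilpotent on $(M+Q)/Q$, since $M\subset F^{-j}Q$ for large $j$. This module has length one, so $F$ kills it. Thus $M\subset F^{-1}Q$, and dually $FQ\subset M$. The line $(M+Q)/Q$ is isotropic because $(M,FM)\subset W$.

Conversely, let $\ell=L/Q$ be isotropic, so that $(L,FL)\subset W$. Then $FL$ and $VL$ lie in $L^\vee$, and hence so does $pL$. Every $W$-module between $L^\vee$ and $L$ is therefore stable under $F$ and $V$. The form $p(\ ,\ )$ makes $L/L^\vee$ a nondegenerate quadratic plane over $k$, and the self-dual lattices inside $L$ correspond to its isotropic lines. There are exactly two of these. One gives $Q$, and the other gives the unique neighbour $Q_\ell$ with $Q_\ell+Q=L$.

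An element $x$ as in the statement spans the second isotropic line, so $x\in Q_\ell$. Finally, uniqueness gives $\tau Q_\ell=Q_{\tau\ell}$. ∎

**Proposition 2.** *Suppose that $D$ contains a self-dual superspecial lattice. Then every self-dual lattice $M\subset D$ has a superspecial neighbour.*

*Proof.* If $M$ is superspecial, apply Lemma 1 to $M$ and to a line given by a point of $X(\mathbb F_{p^2})$. Otherwise choose a self-dual superspecial $Q$ for which **the length of $M/(M\cap Q)$ is minimal**. Let $U_i\subset\Omega_i$ be the image of $M\cap F^iQ$.

*The space $U_{-1}$ contains no $\tau$-stable line.* Suppose that $\ell=L/Q$ is one, with $L=Q+Wx$ and $x\in M$. Since $(x,Fx)\in W$, the line is isotropic, so $Q_\ell$ is a self-dual superspecial lattice. Since $(x,x)\in W$, we have $x\in Q_\ell$. Dualizing $L\subset M+Q$ gives $M\cap Q\subset L^\vee\subset Q_\ell$. Thus $M\cap Q_\ell\supsetneq M\cap Q$, contradicting minimality.

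*If $i<0$ and $U_i\ne0$, then $\dim U_i<\dim U_{i+1}$.* Indeed, $U_{i+1}$ contains $FU_i$ and $VU_i$, which have the same dimension as $U_i$. If they were equal, $U_i$ would be $\tau$-stable. Then $F^{-1-i}U_i\subset U_{-1}$ would contain a $\tau$-stable line.

Finally, $U_{-1}$ and $U_0$ are orthogonal under $p(\ ,\ )$, so
$$\dim U_{-1}+\dim U_0\le4.$$
Strict growth now forces $\dim U_{-1}\le1$, and then $U_i=0$ for all $i\le-2$. Hence $M\subset F^{-1}Q$ and $(M+Q)/Q=U_{-1}$. As $M\ne Q$, this module has length one. ∎

Lemma 3 below verifies the hypothesis of Proposition 2 when the discriminant is 1. Together with Lemma 1, this proves Theorem B(1).

*Proof of Theorem B(2).* A superspecial $M$ has type $(0,0,0,0)$. Otherwise take any superspecial neighbour $Q$ and write $M=Q_\ell$, where $\ell=L/Q$ is not $\tau$-stable. Put $P=\sum_j\tau^j\ell\subset\Omega_{-1}$. Let $m=\dim P\ge2$, and let $\rho$ be the rank of $h|_P$. Nondegeneracy of $h$ gives $2m-4\le\rho\le m$.

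In a suitable $\tau$-fixed basis of $P$, the line $\ell$ satisfies $\sum_{i\le\rho}x_i^{p+1}=0$. If $\rho$ were 1 or 2, this polynomial would be a product of linear forms over $\mathbb F_{p^2}$. Then $\ell$ would lie in a proper $\tau$-stable subspace of $P$, which is impossible. Therefore
$$(m,\rho)\in\{(2,0),(3,3),(4,4)\}.$$

We have $N=\sum_j\tau^jM$. The modules $L^\vee\subset M$ and $\tau L^\vee\subset\tau M$ are distinct and of colength one in $Q$, so their sum is $Q$. Thus $Q\subset N$ and $N/Q=P$.

It follows that $N/N^\vee$ has length $2m$ and that $F^2N\subset FQ\subset N^\vee$. For $y\in N$, we have $Fy\in N^\vee$ exactly when $h(P,y)=0$. So $(FN+N^\vee)/N^\vee$ has length $\rho$. The $r_i$ are therefore at most 2, their sum is $2m$, and exactly $\rho$ of them equal 2. This gives the three remaining types.

In the last two cases $\rho=m$. Comparing lengths in $N^\vee\subset FN+N^\vee\subset Q$ gives $Q=FN+N^\vee$, which depends only on $M$. ∎

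## 3. The discriminant

The discriminant is used only to provide one lattice from which to start.

**Lemma 3.** *If $D$ has crystalline discriminant 1, it contains a self-dual superspecial lattice.*

*Proof.* By Dieudonné–Manin, $D_0=D^{\tau=1}$ is a form of $D$ over $E=\mathbb Q_{p^2}$. On $D_0$ the pairing is $E$-valued, $F=V$, $F^2=p$, and $(x,Fy)=(y,Fx)^\sigma$. For $0\neq x\in D_0$, the space $P_x=Ex+EFx$ is a plane, since $p$ is not a norm from $E$. Any basis $x_1,Fx_1,\dots,x_4,Fx_4$ of $D_0$ satisfies (1).

Call $x\in D_0$ *good* if $(x,x)=0$ and $(x,Fx)\ne0$. After applying a power of $F$ to a good $x$, we may assume that $(x,Fx)\in\mathbb Z_p^\times$. Then $Wx+WFx$ is superspecial and unimodular, with Gram determinant $-(x,Fx)^2$. Choose a maximal family of mutually orthogonal planes $P_x$ with $x$ good, and let $U\subset D_0$ be its orthogonal complement. The space $U$ is nondegenerate and $F$-stable. It suffices to show that $U=0$.

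First, $U$ is anisotropic. Suppose that $0\ne x\in U$ is isotropic. Then $(x,Fx)=0$ by maximality. Choose $y\in U$ with $(x,y)=0$ and $(Fx,y)=1$. Subtracting $\frac12(y,y)Fx$ from $y$, we may also assume that $(y,y)=0$. Both $y$ and $x+y$ are then isotropic, and
$$(x+y,F(x+y))=(y,Fy)+2.$$
So one of them is good, a contradiction.

An anisotropic form over a $p$-adic field has dimension at most 4. Thus $U$ is an orthogonal sum of $s\le2$ planes $P_{x_i}$. Applying powers of $F$, we arrange that each $a_i=(x_i,x_i)$ is a unit. The Gram determinant of $P_{x_i}$ is
$$\delta_i=pa_ia_i^\sigma-(x_i,Fx_i)^2.$$
We have $(x_i,Fx_i)\in p\mathbb Z_p$, since otherwise $-\delta_i$ would be a square and the plane would be isotropic. So the crystalline discriminant is $(-1)^{4-s}\prod_{i\le s}pa_ia_i^\sigma$.

For $s=1$ this is not a square. If $s=2$ and it is a square, then the unit $a_1a_2$ has square norm, and so is a square in $E$. Since $-1$ is also a square in $E$, the plane $Ex_1+Ex_2$ is isotropic, a contradiction. Hence $s=0$. ∎

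Theorem B is now proved. From here on, $k=\overline{\mathbb F}_p$.

**Morita equivalence.** Identify $\mathcal O_B\otimes\mathbb Z_p$ with $\operatorname{Mat}_2(\mathbb Z_p)$, and let $\varepsilon=E_{11}$ and $w=E_{21}$ be matrix units. Then $\varepsilon^\iota=1-\varepsilon$ and $w^\iota=-w$. Suppose that a module $\mathbf M$ carries a perfect alternating form $\psi$ with $\psi(bu,v)=\psi(u,b^\iota v)$. Then $\varepsilon\mathbf M$ carries the perfect symmetric form $\psi(u,wv)$, and its submodules correspond to the $\mathcal O_B$-stable submodules of $\mathbf M$.

For $y\in S(k)$, we apply this to the covariant Dieudonné module and obtain a self-dual Dieudonné module $M_y$ of rank 8. The same construction applies to de Rham homology. It also applies to the rational Tate module $V_qA$ at any prime $q\ne p$ at which $B$ splits.

**Lemma 4.** *If $y=(A,\lambda,i,\bar\eta)$ is supersingular, then $D=M_y[1/p]$ has crystalline discriminant 1.*

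*Proof.* The variety $A$ is isogenous to the eighth power of a supersingular elliptic curve. So $\operatorname{End}^0(A)$ is central simple of degree 16 over $\mathbb Q$, and $C=\operatorname{End}^0_B(A)$ is central simple of degree 8. After extension of scalars, $C$ is the full algebra of linear endomorphisms of $D$, and likewise of each $\varepsilon V_qA$. The involution $*$ becomes the adjoint, and the reduced norm becomes the determinant.

Invertible alternating $8\times8$ matrices exist. By Zariski density, there is therefore a $c\in C^\times$ with $c^*=-c$. On each of the spaces above, $\alpha(u,v)=(u,cv)$ is alternating, and in any basis
$$\operatorname{Nrd}(c)\cdot\det(\text{Gram matrix})=\operatorname{Pf}(\alpha)^2.\tag{3}$$
The level structure shows that $\varepsilon V_qA$ is hyperbolic of dimension 8, so its Gram determinant is a square. Thus $\operatorname{Nrd}(c)$ is a square in almost every $\mathbb Q_q$, and hence in $\mathbb Q$.

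On $D$ we have $\alpha(Fu,Fv)=p\,\alpha(u,v)^\sigma$. In a basis satisfying (1), this gives $p^4\operatorname{Pf}(\alpha)=p^4\operatorname{Pf}(\alpha)^\sigma$. So $\operatorname{Pf}(\alpha)\in\mathbb Q_p$, and (3) proves the lemma. ∎

## 4. Proof of Theorem A

For a quadruple over a $k$-scheme, put $\mathcal M=\varepsilon H_1^{dR}(A)$. This is a vector bundle of rank 8 with a perfect symmetric form. The Hodge filtration gives a Lagrangian subbundle $\mathcal F\subset\mathcal M$, with fibres $VM/pM\subset M/pM$.

Put $R=k[t]/(t^2)$. We use three standard facts.

**(a)** Let $\tilde A/R$ be an abelian scheme with closed fibre $A$. There is a canonical isomorphism $H_1^{dR}(\tilde A)=H_1^{dR}(A)\otimes R$, compatible with homomorphisms and duality. If the Hodge filtration is constant under it, then $\tilde A$ is the constant deformation [Me, Ch. V]. By rigidity, homomorphisms between constant deformations are constant.

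**(b)** For two Lagrangian subbundles of a nondegenerate quadratic bundle, the dimension of their fibrewise intersection is locally constant modulo 2. This expresses the division of Lagrangians into two families.

**(c)** A proper morphism of finite type $k$-schemes that is injective on tangent spaces is finite and unramified. If it is also injective on $k$-points, it is a closed immersion.

### Step 1. A projective scheme of neighbours

Fix a superspecial point $x=(A,\lambda,i,\bar\eta)$, represented by an abelian variety with a polarization of degree prime to $p$. In this section put $N=M_x$, and equip $D=N[1/p]$ with $p^{-1}$ times the form of $M_x$. Then $N^\vee=pN$, so $Q=FN$ is self-dual and superspecial.

For a finite flat subgroup $H\subset A[p]$ of order $p^8$, let $e:A/H\to A$ be the isogeny induced by multiplication by $p$. Require that $H$ be $\mathcal O_B$-stable and that $e^\vee\lambda e$ kill $(A/H)[p]$. These subgroups form a closed subscheme of the Hilbert scheme of $A[p]$. Let $T$ be the underlying reduced scheme, which is projective.

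The polarization $p^{-1}e^\vee\lambda e$ of $A/H$ has the same degree as $\lambda$. Together with the induced action and the level structure $e^{-1}\bar\eta$, it defines a morphism $c:T\to S$. By Dieudonné theory,
$$T(k)=\{\text{self-dual lattices }M\text{ with }pN\subset M\subset N\}.$$

On $T$, the isogeny induces a map $e:\mathcal M\to(N/pN)\otimes\mathcal O_T$ of constant rank 4. Since $T$ is reduced, its kernel $\mathcal K$ is a subbundle. The fibres $pN/pM$ of $\mathcal K$ are Lagrangian, because $(pN,pN)\subset pW$. At a point $M$, the rank of $e|_{\mathcal F}$ is
$$d(M)=4-\dim(\mathcal F_M\cap\mathcal K_M)=\dim\,(VM+pN)/pN=\dim\,(M+Q)/Q.$$
The condition $d\le1$ is closed, and by (b) so is the condition that $d$ be odd. Thus $Z=\{d=1\}$ is closed in $T$. Give it the reduced structure. By Lemma 1, $Z(k)$ is the set of all neighbours of $Q$.

On $Z$ the map $e|_{\mathcal F}$ has constant rank one. Its image is a line subbundle of the constant bundle with fibre $VN/pN=\Omega_0$. This defines a morphism
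$$f:Z\to\mathbb P(\Omega_0),\qquad f(Q_\ell)=V\ell.$$
As a basis of $\Omega_0$, take the image under $V$ of the basis used in (2). The coordinates of $V\ell$ are then the $p$-th roots of those of $\ell$. By Lemma 1 and (2), $f$ maps $Z(k)$ bijectively onto $X(k)$.

### Step 2. Tangent spaces

**Lemma 5.** *Both $f$ and $c|_Z$ are injective on tangent spaces.*

*Proof.* Let $z\in Z(R)$ be a tangent vector at $M$. By (a), $z^*\mathcal M=\mathcal M_M\otimes R$, and both the form and the map $e$ are constant. The deformation $z^*\mathcal F$ of $\mathcal F_M$ is described by a linear map
$$u:\mathcal F_M\to\mathcal M_M/\mathcal F_M=\mathcal F_M^*.$$
Since $z^*\mathcal F$ is Lagrangian, $u$ is alternating.

If $u=0$, then (a) shows that $A_R/H$ is constant, and that so is the quotient map $A_R\to A_R/H$. Its kernel $H$ is then constant, which means that $z=0$.

If $dc(z)=0$, the Hodge filtration is constant, so $u=0$.

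If $df(z)=0$, then $e(z^*\mathcal F)=e(\mathcal F_M)\otimes R$. For $v+tv'\in z^*\mathcal F$ this gives $e(v')\in e(\mathcal F_M)$, that is, $v'\in\mathcal F_M+\mathcal K_M$. So $u$ takes values in $(\mathcal F_M+\mathcal K_M)/\mathcal F_M$, which has dimension $d(M)=1$. An alternating form of rank at most one is zero, so again $u=0$. ∎

By (c), $f$ is a closed immersion. Both $Z$ and $X$ are reduced, so $f$ identifies $Z$ with $X$. By (c) again,
$$c_x=c\circ f^{-1}:X\to S$$
is finite and unramified. Its image is a closed irreducible surface in $S^{ss}$.

### Step 3. The images are the components

Let $y=(A',\lambda',i',\bar\eta')\in S^{ss}(k)$. By Lemma 4 and Theorem B(1), $M_y$ has a superspecial neighbour $Q$. The superspecial lattice $N=F^{-1}Q$ satisfies $pN\subset M_y\subset N$ and is self-dual for $p(\ ,\ )$. It therefore defines an $\mathcal O_B$-linear isogeny $e:A'\to A$ and a prime-to-$p$ polarization $\lambda$ of $A$ with $e^\vee\lambda e=p\lambda'$. With the level structure $e\bar\eta'$, we obtain a superspecial point $x$ such that $y\in c_x(X)$. So the images cover $S^{ss}$.

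It remains to see that there are finitely many superspecial points. On $S$, let $\mathcal F'\subset\mathcal M$ be the kernel of the map induced by the Frobenius isogeny $A\to A^{(p)}$. It is a subbundle with fibres $FM/pM$. The superspecial points are the points of the closed subscheme on which $\mathcal F=\mathcal F'$.

By (a), $\mathcal F'$ is constant along every tangent vector of $S$. Along a tangent vector of this subscheme, $\mathcal F$ is therefore constant too, and the vector vanishes by (a). The subscheme is of finite type with zero tangent spaces, so it is finite. This proves A(1).

### Step 4. The level

Suppose that two points $M,M'\in Z(k)$, with isogenies $e,e'$, have the same image in $S$. Let $j:A/H\to A/H'$ be the resulting isomorphism of quadruples, and put $\gamma=e'je^{-1}\in\operatorname{End}^0_B(A)$. Then $\gamma M=M'$ and $\gamma\bar\eta=\bar\eta$. Also $p\gamma$ is $p$-integral, because $pe^{-1}$ is the quotient map.

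The element $\gamma^*\gamma$ is a positive scalar in $\mathbb Z_{(p)}^\times$. It is a unit at all other primes too, because $\gamma$ lies in the compact group $\eta K^p\eta^{-1}$. Hence $\gamma^*\gamma=1$. Condition $(*_x)$ now gives $\gamma=1$ and $M=M'$. By (c), this proves A(2).

Finally, let $K^p$ be as in A(3), and let $\gamma$ satisfy the hypotheses of $(*_x)$. The element $\beta=p(\gamma-1)/n$ is $p$-integral and preserves a $\mathbb Z_q$-lattice in $V_qA$ for every $q\ne p$. Its characteristic polynomial therefore has integer coefficients.

By positivity of the Rosati involution, $\gamma$ is semisimple and its complex eigenvalues have absolute value 1. So every eigenvalue of $\beta$ has absolute value at most $2p/n<1$. A monic integer polynomial with this property has only the root 0. Thus $\beta=0$ and $\gamma=1$, which proves A(3). ∎
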